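# A Completeness Theorem for Point-Free Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open regions of a spacetime, with their future and past cones, form a parallel ordered locale in the sense of van der Schaaf. We prove that the axioms of this structure are complete: they generate every identity between cones that is valid in all four-dimensional globally hyperbolic spacetimes. One further axiom gives exactly the identities of the double-negation locale of Minkowski space. It also axiomatises the tense logics of the measure algebra and of rational Minkowski space, which are therefore decidable. These results hold in every dimension $n\geqslant4$, and follow from a geometric theorem: every countable bounded preorder is the image of a dense open part of Minkowski space under a map respecting both cones. In dimensions two and three this fails, and Minkowski space satisfies an additional identity.

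## 1 Introduction

This paper determines the laws obeyed by light cones when spacetime is described through regions instead of points.

Ordered locales were introduced by Heunen and van der Schaaf [HS24]. The thesis [Sch24] singles out the *parallel* ordered locales with join-preserving cones as a setting for point-free relativity, and names logical axiomatisation as one aim of the approach. It shows that every spacetime $M$ satisfies these axioms. It also shows that the cones descend to the locale $M_{\neg\neg}$ of regular opens, which has no points but retains all the ideal points of $M$. This leaves the converse question: *have any laws been missed?*

Several well-known theorems answer questions of this kind.

- The axioms of a closure operator are complete for Euclidean space [MT44].
- They are also complete for the Lebesgue measure algebra [Fer10, Lan12].
- The modal logic S4.2 is complete for a *single* cone of Minkowski space [Gol80, She83].

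We supply the corresponding theorem for *both* cones. Its source is the following geometric fact, proved in Theorem 4.3.

**Theorem A.** *Let $n\geqslant4$, and let $P$ be a countable preorder with a least and a greatest element. There are a dense open set $G$ in $n$-dimensional Minkowski space $\mathbb M^n$ and a locally constant surjection $\lambda\colon G\to P$ such that, for every $x\in G$,*
$$\lambda\big(G\cap I^+(x)\big)={\uparrow}\lambda(x)\qquad\text{and}\qquad\lambda\big(G\cap I^-(x)\big)={\downarrow}\lambda(x).$$

By the *cone axioms* we mean the finitary part of the axioms of [Sch24], recalled in Definition 2.1. An *identity* is an equation between terms built from variables, the Boolean operations and the cones $\uparrow,\downarrow$.

**Theorem B.** *Let $n\geqslant4$.*

*(a) An identity holds in $M_{\neg\neg}$ for every $n$-dimensional globally hyperbolic spacetime $M$ if and only if it follows from the Boolean and cone axioms.*

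*(b) An identity holds in $\mathbb M^n_{\neg\neg}$ if and only if it follows from these axioms and ${\uparrow}{\downarrow}U={\downarrow}{\uparrow}U$. The same is true of the measure algebra of $\mathbb M^n$, and of the powerset of any countable dense subset, such as $\mathbb Q^n$.*

*Both sets of identities are decidable.*

**Theorem C.** *There is an identity that holds in $\mathbb M^n_{\neg\neg}$ precisely when $n\leqslant3$. Thus four is the least dimension in which Theorems A and B(b) hold.*

### 1.1 Regions versus points

The problem of axiomatising both cones of Minkowski space goes back to Goldblatt [Gol80]. It has been studied as a problem in tense logic, with variables ranging over arbitrary sets of events. In dimension two the resulting logics are decidable [HR18, HM18], and one of them has been axiomatised [Ax24]. In higher dimensions Hirsch and Reynolds conjectured undecidability, and Hirsch and McLean proved EXPTIME-hardness [HM22]. Their proof embeds a tree in a spacelike plane and uses a forbidden set to block unwanted connections. It is the closest construction to ours that we know of. Lewis and van der Schaaf [LS26] study a single modality in general spacetimes, and [Sch26] represents pairs of parallel cones by abstract localic relations.

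Arbitrary sets of events can single out the boundary of a cone. Point-free regions cannot, and a countable set of events can be moved off such boundaries. Theorem B shows that the logic of both cones then becomes as simple as possible. We know of no earlier completeness theorem for both cones of a Minkowski frame of dimension above two. We make no claim about the powerset of $\mathbb R^n$.

### 1.2 Outline of the paper

- **Section 2** recalls the axioms and reduces completeness to a geometric problem. The algebra here is standard.
- **Section 3** studies the causal complement of four points forming a null quadrilateral. This is where dimension four is used.
- **Section 4** proves Theorem A by inserting such quadrilaterals one at a time.
- **Section 5** deduces a representation theorem and Theorem B.
- **Section 6** proves Theorem C, and **Section 7** lists some questions.

## 2 Cones and their axioms

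We write $\mathbb M^n=\mathbb R\times\mathbb R^{n-1}$ for $n\geqslant 2$, with quadratic form $\eta(t,\mathbf x)=-t^2+|\mathbf x|^2$. Causality is denoted by $\preccurlyeq$ and chronology by $\ll$, with cones $J^\pm$ and $I^\pm$. We freely use the push-up property: $x\ll y\preccurlyeq z$ and $x\preccurlyeq y\ll z$ each imply $x\ll z$.

The *causal complement* of a compact set $A\subseteq\mathbb M^n$ is
$$A^\perp:=\mathbb M^n\setminus\big(J^+(A)\cup J^-(A)\big).$$
It is open and causally convex, and $A\subseteq B^\perp$ if and only if $B\subseteq A^\perp$.

**Definition 2.1.** A *cone algebra* is a bounded distributive lattice with two operations $\uparrow,\downarrow$ that preserve finite joins, including $\bot$, and satisfy
$$U\sqsubseteq{\uparrow}U={\uparrow}{\uparrow}U,\qquad U\sqsubseteq{\downarrow}U={\downarrow}{\downarrow}U,\tag{m}$$
$${\uparrow}U\wedge V\sqsubseteq{\uparrow}(U\wedge{\downarrow}V),\qquad{\downarrow}U\wedge V\sqsubseteq{\downarrow}(U\wedge{\uparrow}V).\tag{f}$$
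It is *Boolean* if its lattice is. We also consider the axiom
$${\uparrow}{\downarrow}U={\downarrow}{\uparrow}U.\tag{d}$$

Axiom (f) expresses parallel orderedness [Sch24, §4.5]. It implies
$${\uparrow}U\wedge V=\bot\quad\text{if and only if}\quad U\wedge{\downarrow}V=\bot.\tag{2.1}$$
In the Boolean case (2.1) conversely implies (f), as one sees by splitting $U$ along ${\downarrow}V$. Boolean cone algebras are the algebras of the tense logic S4.t. Axiom (d) adds confluence in both directions, giving the logic we call S4.2.t.

**Example 2.2.** The powerset $\mathcal P(P)$ of a preorder is a Boolean cone algebra. It satisfies (d) if $P$ is directed both upwards and downwards.

**Example 2.3.** For a spacetime $M$, the frame $\mathcal OM$ with the cones $I^\pm$ is a cone algebra [Sch24, §4.5]. Write $\neg U$ for the interior of the complement of $U$. On open sets we have [Sch24, §3.1.1]
$$\neg\neg\circ I^\pm=I^\pm=I^\pm\circ\neg\neg.$$
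So the regular opens form a Boolean cone algebra $\mathcal OM_{\neg\neg}$, which is a quotient of $\mathcal OM$. In Minkowski space (d) holds, since both sides equal $\mathbb M^n$ when $U\ne\varnothing$.

**Example 2.4.** On the measurable subsets of $\mathbb M^n$ modulo null sets, put
$${\uparrow}A:=\{y:\operatorname{vol}(A\cap I^-(y))>0\},$$
and dually. This is $I^+$ of the essential support of $A$, so it agrees with $I^+$ on open sets. Boundaries of future and past sets are Lipschitz graphs, hence null, which gives (m). Fubini's theorem gives (2.1), and (d) holds as before. We call this the *measure algebra* of $\mathbb M^n$.

### 2.1 Realisations

**Definition 2.5.** Let $M\subseteq\mathbb M^n$ be open and causally convex. A *realisation* of a preorder $P$ in $M$ is a locally constant surjection $\lambda\colon G\to P$ on a dense open $G\subseteq M$ such that:

- (R1) $x\preccurlyeq y$ implies $\lambda(x)\leqslant\lambda(y)$;
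- (R2) if $\lambda(x)\leqslant q$, there is $y\gg x$ with $\lambda(y)=q$;
- (R3) if $q\leqslant\lambda(x)$, there is $y\ll x$ with $\lambda(y)=q$.

**Lemma 2.6.** *A realisation induces an embedding of cone algebras*
$$\mathcal P(P)\longrightarrow\mathcal OM_{\neg\neg};\qquad A\longmapsto\neg\neg\lambda^{-1}(A).$$

*Proof.* A regular open is determined by its trace on $G$. The trace of $\neg\neg\lambda^{-1}(A)$ is $\lambda^{-1}(A)$, because this set is clopen in $G$. So the map is a Boolean embedding. By (R1) and (R3) we have $G\cap I^+(\lambda^{-1}A)=\lambda^{-1}({\uparrow}A)$. With Example 2.3, this shows that $\uparrow$ is preserved. The past cone is dual. ∎

Call a preorder *bounded* if it has a least and a greatest element. The next lemma combines the Jónsson–Tarski representation [JT51] with filtration [BRV01].

**Lemma 2.7.** *(a) Every countable cone algebra embeds in $\mathcal P(P)$ for a countable preorder $P$.*

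*(b) If an identity with $k$ subterms fails in a Boolean cone algebra, it fails in some $\mathcal P(P)$ with $|P|\leqslant2^k$. If the algebra satisfies (d), then $P$ can be taken bounded.*

*Proof.* (a) Preorder the prime filters by setting $\mathcal F\leqslant\mathcal G$ when ${\uparrow}U\in\mathcal G$ for all $U\in\mathcal F$, and ${\downarrow}V\in\mathcal F$ for all $V\in\mathcal G$.

Suppose ${\uparrow}U\in\mathcal G$. By (f), the filter generated by the elements $U\wedge{\downarrow}V$ with $V\in\mathcal G$ misses the ideal $\{W:{\uparrow}W\notin\mathcal G\}$. A prime filter $\mathcal F$ separating the two satisfies $U\in\mathcal F\leqslant\mathcal G$. With the dual statement, this shows that the Stone embedding preserves both cones. Now keep countably many prime filters that separate elements and are closed under a choice of these witnesses.

(b) The identity fails over the preorder of all ultrafilters, hence over one of its connected components. Identify points of this component that lie in the same subterms. Put $[x]\leqslant[y]$ if every subterm ${\uparrow}U$ containing $x$ contains $y$, and every subterm ${\downarrow}U$ containing $y$ contains $x$. The quotient map is monotone, and by induction it preserves the values of all subterms. So the identity fails in the quotient.

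Under (d), formula (2.1) shows that ${\downarrow}U\wedge{\downarrow}V\neq\bot$ if and only if ${\uparrow}U\wedge{\uparrow}V\neq\bot$. For ultrafilters the two conditions defining $\leqslant$ are equivalent. Hence two ultrafilters have a common lower bound exactly when they have a common upper bound. Each component is therefore directed both ways, and its finite quotient is bounded. ∎

## 3 The complement of a null quadrilateral

In this section and the next we work in $\mathbb M:=\mathbb M^4$. Consider the points
$$a_\pm:=(-1,0,0,\pm\sqrt2),\qquad b_\pm:=(1,0,\pm\sqrt2,0).$$
Each $a_i$ precedes each $b_j$ along a light ray. The set $Q:=\{a_+,a_-,b_+,b_-\}$ is achronal. We put $\Omega:=Q^\perp$.

### 3.1 Coordinates

For $z=(t,x_1,x_2,x_3)$ write $\sigma:=\eta(z)$, and define
$$\alpha_\pm:=\eta(z-a_\pm)=\sigma+1-2t\mp2\sqrt2\,x_3,$$
$$\beta_\pm:=\eta(z-b_\pm)=\sigma+1+2t\mp2\sqrt2\,x_2,$$
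$$\zeta:=\sqrt2\,(1-\sigma+2ix_1)\in\mathbb C.$$
These are the classical homogeneous coordinates of Lie sphere geometry [Cec08], in a basis adapted to $Q$. Expanding gives
$$4\eta(z-z')=\tfrac12\big(\alpha_+\alpha'_-+\alpha_-\alpha'_++\beta_+\beta'_-+\beta_-\beta'_+\big)-\operatorname{Re}\big(\zeta\overline{\zeta'}\big),\tag{3.1}$$
and in particular
$$\alpha_+\alpha_-+\beta_+\beta_-=|\zeta|^2.\tag{3.2}$$

The six real coordinates form a basis of the span of $1,t,x_1,x_2,x_3,\sigma$. In this basis the constant function $1$ is
$$\delta:=\tfrac18(\alpha_++\alpha_-+\beta_++\beta_-)+\tfrac{\sqrt2}4\operatorname{Re}\zeta.$$
For a tuple with $\delta=1$, equation (3.2) says precisely that $\sigma=\eta(z)$. So any tuple $(\alpha_+,\alpha_-,\beta_+,\beta_-,\zeta)$ satisfying (3.2) and $\delta>0$ is a positive multiple of the coordinates of a unique point. We say that the tuple *represents* this point, which depends on it continuously.

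The region $\Omega$ is given by $\alpha_\pm,\beta_\pm>0$. Its *ceiling* is the set where
$$\alpha_\pm\geqslant0,\qquad\alpha_+\alpha_-=0,\qquad\beta_\pm>0.$$
Ceiling points lie in $J^+(Q)$, but in neither $I^+(Q)$ nor $J^-(Q)$. The *floor* is defined by exchanging $\alpha$ and $\beta$.

On $\Omega$, its ceiling and its floor, define $\tau\in[0,\pi/2]$ and an angle $\phi\in[-\pi,\pi]$ by
$$\sqrt{\alpha_+\alpha_-}=|\zeta|\cos\tau,\qquad\sqrt{\beta_+\beta_-}=|\zeta|\sin\tau,\qquad\zeta=|\zeta|e^{i\phi}.$$
Put $\psi:=|\phi|$, and write $d$ for the distance between angles on the circle. The functions $\tau$ and $\psi$ are continuous.

The map $(t,x_1,x_2,x_3)\mapsto(-t,x_1,x_3,x_2)$ exchanges $\alpha$ with $\beta$, fixes $\phi$, and sends $\tau$ to $\pi/2-\tau$. Statements about the ceiling therefore have duals about the floor.

**Lemma 3.1.** *(a) A future directed timelike segment starting in $\Omega$ can first leave it only at a ceiling point. Conversely, if $x\in\Omega$ and $y\gg x$ is a ceiling point, then $[x,y)\subseteq\Omega$.*

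*(b) If $z\preccurlyeq z'$ in $\Omega$, then $d(\phi,\phi')\leqslant\tau'-\tau$, strictly if $z\ll z'$. Thus $\psi-\tau$ decreases and $\psi+\tau$ increases towards the future.*

*Proof.* (a) The first exit point lies in neither $I^+(Q)$ nor $J^-(Q)$. The segments $[a_\pm,b_j]$ are not collinear, so $J^+(b_j)\setminus\{b_j\}\subseteq I^+(Q)$. Hence $\beta_\pm>0$ at the exit point. The converse is push-up.

(b) Applying the inequality of arithmetic and geometric means to (3.1) gives
$$4\eta(z-z')\geqslant|\zeta||\zeta'|\big(\cos(\tau-\tau')-\cos(\phi-\phi')\big).$$
So $d(\phi,\phi')\leqslant|\tau'-\tau|$, strictly if $z\ll z'$. It remains to see that $\tau$ does not decrease, and by continuity it suffices to check this on timelike lines.

Along such a line, with proper time $r$, we have $\alpha_i=(r-r_1)(r_2-r)$ and $\beta_j=(r-r_1')(r_2'-r)$. Since $a_i\preccurlyeq b_j$, the part of the line in $\Omega$ satisfies $r_1\leqslant r_1'<r<r_2\leqslant r_2'$. Hence each $\beta_j/\alpha_i$ is non-decreasing, and so is $\tan^2\tau=\beta_+\beta_-/\alpha_+\alpha_-$. ∎

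**Lemma 3.2.** *(a) Let $x\in\Omega$, $|\phi_1|<3\pi/4$ and $d(\phi_1,\phi(x))<\pi/2-\tau(x)$. There is a ceiling point $y\gg x$ with $\phi(y)=\phi_1$.*

*(b) Let $y$ be a ceiling point with $\alpha_i(y)=0$. Let $0<\tau'<\pi/2$ and $d(\phi',\phi(y))<\pi/2-\tau'$. Arbitrarily close to $a_i$ there are points $w\in\Omega$ with $w\ll y$ and $(\tau,\phi)(w)=(\tau',\phi')$.*

*Proof.* A point of $\Omega$ that is timelike related to a ceiling point must precede it. So we only have to check the sign of (3.1).

(a) Let $\kappa:=\sqrt{\beta_+(x)/\beta_-(x)}$. The tuple $(0,0,\kappa,\kappa^{-1},e^{i\phi_1})$ has $4\delta\geqslant1+\sqrt2\cos\phi_1>0$, so it represents a ceiling point $y$. By (3.1), $\eta(x-y)$ is a positive multiple of $\sin\tau(x)-\cos(\phi_1-\phi(x))$, which is negative.

(b) By symmetry take $i=+$, and represent $y$ by $(0,\mu,\kappa,\kappa^{-1},e^{i\phi(y)})$. The tuples
$$\big(\varepsilon^2\cos^2\tau',\ 1,\ \varepsilon\kappa\sin\tau',\ \varepsilon\kappa^{-1}\sin\tau',\ \varepsilon e^{i\phi'}\big)$$
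satisfy (3.2) and tend to $(0,1,0,0,0)$, which represents $a_+$. For small $\varepsilon>0$ they therefore represent points $w\in\Omega$ near $a_+$ with the prescribed $(\tau,\phi)$. By (3.1), $\eta(w-y)$ is a positive multiple of
$$\tfrac12\mu\varepsilon\cos^2\tau'+\sin\tau'-\cos(\phi'-\phi(y)),$$
which is negative for small $\varepsilon$. ∎

*Intuition.* The pair $(\tau,\phi)$ makes $\Omega$ look like a two-dimensional cylinder of finite height. The two hidden directions let a point retreat towards a vertex of $Q$ while keeping its position on the cylinder. It then becomes spacelike to any given compact part of $\Omega$, but can still signal to the ceiling.

### 3.2 Cells

For $0<\theta<\pi/4$ define the *cell* and its *exterior* by
$$C=C_\theta:=\{z\in\Omega:\psi-\tau<\theta\},\qquad E:=\{z\in\Omega:\psi-\tau>\theta\}.$$
By Lemma 3.1, $C$ is upwards closed in $\Omega$ and $E=\Omega\setminus\overline C$. Define their *cores* by
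$$C^\flat:=\{z\in\Omega:\psi+\tau<\theta\},\qquad E^\flat:=\{z\in\Omega:\psi+\tau>\pi+\theta\}.$$
We say that $x$ and $w$ have a *common future in* $K$ if $I^+(x)\cap I^+(w)\cap K\ne\varnothing$. Common pasts are defined dually.

**Lemma 3.3.** *Let $\theta<\theta'<\pi/4$. Let $K$ be an open causally convex set containing $\overline{C_{\theta'}}$, and let $Z$ be a neighbourhood of $Q$.*

*(a) A point of $\Omega$ causally related to a point of $C^\flat$ lies in $C$. The same holds for $E^\flat$ and $E$.*

*(b) Every $x\in C$ has a common future in $K\cap\Omega$ with some point of $C^\flat\cap Z$. Likewise for common pasts.*

*(c) Let $x\in E\cap K$. If $I^+(x)$ meets $K\cap J^+(Q)$, then $x$ has a common future in $K\cap\Omega$ with some point of $E^\flat\cap Z$. If $I^-(x)$ meets $K\cap J^-(Q)$, the same holds for common pasts.*

*(d) Every point of $Q$ is a limit of points of $C^\flat$.*

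*Proof.* (a) Within $\Omega$, the set $C^\flat$ is downwards closed and is contained in the upwards closed set $C$. Similarly, $E^\flat$ is upwards closed and is contained in the downwards closed set $E$.

For the other parts we first prove a claim. *If $y$ is a ceiling or floor point with $\psi-\tau<\theta$, then it is timelike related to a point of $C^\flat\cap Z$. If $\psi-\tau>\theta$, it is timelike related to a point of $E^\flat\cap Z$.* This follows from Lemma 3.2(b) or its dual with the choices below, taking $\phi'$ of the same sign as $\phi(y)$.

| position of $y$ | choice of $\psi'$ | choice of $\tau'$ |
|---|---|---|
| ceiling, $\psi<\pi/2+\theta$ | below $\theta$, at distance $<\pi/2$ from $\psi$ | near $0$ |
| floor, $\psi<\theta$ | $\psi$ | near $0$ |
| ceiling, $\psi>\pi/2+\theta$ | $\psi$ | near $\pi/2$ |
| floor, $\psi>\theta$ | above $\pi/2+\theta$, at distance $<\pi/2$ from $\psi$ | near $\pi/2$ |

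Suppose that $x\in K\cap\Omega$ and $x,w\ll y$ for a ceiling point $y\in K$. Then the points of $[x,y)$ near $y$ are common futures of $x$ and $w$ in $K\cap\Omega$. The floor is dual. For (b) and (c) it thus suffices to find a ceiling or floor point in $K$, timelike related to $x$, at which $\psi-\tau$ is on the correct side of $\theta$.

(b) The vertical ray upwards from $x$ meets the ceiling at a point of $\overline C$ with $\psi-\tau<\theta$. For the past, choose $|\phi_1|<\theta$ with $d(\phi_1,\phi(x))<\tau(x)$. The dual of Lemma 3.2(a) gives a floor point $y\ll x$ with $\psi(y)<\theta$. Then $(y,x]\subseteq C$, so $y\in K$.

(c) In the past case, a timelike segment from $x$ to $K\cap J^-(Q)$ meets the floor inside $K$. There $\psi-\tau>\theta$, by Lemma 3.1(b).

In the future case, a timelike segment from $x$ meets the ceiling inside $K$. If $\psi-\tau>\theta$ there, we are done. Otherwise the segment contains a point $x'\in\Omega$ with $\theta<\psi(x')-\tau(x')<\theta'$. Apply Lemma 3.2(a) to $x'$, with $|\phi_1|$ slightly less than $\psi(x')-\tau(x')+\pi/2$. The resulting ceiling point has $\psi-\tau>\theta$, and lies in $\overline{C_{\theta'}}\subseteq K$.

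(d) Use the tuples in the proof of Lemma 3.2(b), and their duals, with $\phi'=0$ and $\tau'<\theta$. ∎

The quadrilateral can be made small while its cell reaches far along a light ray. A *similarity* is an affine map that preserves time orientation and multiplies all intervals by one positive constant. It preserves $\preccurlyeq$ and $\ll$.

**Lemma 3.4.** *Let $[w,y]$ be a future directed null segment. Let $Z$, $O$ and $T$ be neighbourhoods of $w$, $y$ and $[w,y]$, respectively. There are $0<\theta<\theta'<\pi/4$ and a similarity $g$ such that*
$$g(Q)\subseteq Z,\qquad g(\overline{C_{\theta'}})\subseteq T,\qquad g(C_\theta)\cap O\neq\varnothing.$$

*Proof.* Put $u:=t-x_1$ and $v:=t+x_1$. We need three estimates.

First, each $C_\theta$ is bounded. On $\Omega$ we have $2|t|<\sigma+1$, and so $|\mathbf x|^2=\sigma+t^2$ gives $2|\mathbf x|<\sigma+3$. On $C_\theta$ we have $\psi<\pi/2+\theta$, so that
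$$\sigma-1\leqslant2|x_1|\tan\theta\leqslant(\sigma+3)\tan\theta.$$
As $\tan\theta<1$, this bounds $\sigma$, and hence $t$ and $\mathbf x$.

Second, $v>-3$ on every $C_\theta$. Let $c:=1+\sqrt2$. The point $z_0:=(-c,0,0,0)$ lies in $J^-(Q)$ and has coordinates $4c\,(0,0,-1,-1,1)$. For $z\in C_\theta$, formula (3.1) gives
$$\eta(z-z_0)\leqslant-c|\zeta|(\sin\tau+\cos\psi)<0.$$
Hence $z_0\ll z$, and $v(z)>-c$.

Third, $R(\theta):=\sup_{C_\theta}v$ tends to infinity as $\theta\to\pi/4$. For $t\geqslant1$, the point $(t,\sqrt{t^2+2t-1},0,0)$ is a ceiling point with $\zeta=2\sqrt2(1-t+ix_1)$ and $x_1>t-1$. So $\psi<3\pi/4$ there, and the point lies in some $\overline{C_\theta}$.

Now choose $\theta'$ with $R:=R(\theta')$ large, and then $\theta<\theta'$ with $R(\theta)>R-1$. The map
$$(u,v,x_2,x_3)\longmapsto R^{-1}(\varepsilon^2u,\ v,\ \varepsilon x_2,\ \varepsilon x_3)$$
is a similarity. As $\varepsilon\to0$, it squeezes the compact set $Q\cup\overline{C_{\theta'}}$ onto the $v$-axis. The image of $Q$ has $|v|=1/R$, that of $\overline{C_{\theta'}}$ has $-3/R\leqslant v\leqslant1$, and that of $C_\theta$ reaches beyond $v=1-1/R$. Compose with a fixed similarity taking the segment $0\leqslant v\leqslant1$ of the axis to $[w,y]$. ∎

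## 4 Preorders from spacetime

We build a realisation by the step-by-step method of tense logic [Bur84]. The difficulty is to label a dense set of points while keeping room for every witness required later. The following definition records what is needed.

Fix a countable partial order $P$ with least element $0$ and greatest element $1$.

**Definition 4.1.** Let $X\subseteq\mathbb M$ be finite and achronal, and put $K:=X^\perp$. Let $(K_p)_{p\in P}$ be disjoint open subsets of $K$ with dense union. A point is *$p$-pure* if it has an open neighbourhood $Z\subseteq K$ with
$$\big(J^+(Z)\cup J^-(Z)\big)\cap K\subseteq K_p.$$
These data form a *stage* if:

- (S1) $x\in K_p$, $y\in K_q$ and $x\ll y$ imply $p\leqslant q$;
- (S2) for every compact $F\subseteq K$, each $x\in K_p$ has a common future in $K$ with some $p$-pure point of $F^\perp$, and likewise a common past;
- (S3) every point of $X$ is a limit of pure points.

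A stage gives the *label* $p$ to the points of $K_p$, the label $1$ to $I^+(X)$, and the label $0$ to $I^-(X)$.

The labelled points form a dense open set, and labels are monotone along $\ll$. Taking $X=\varnothing$ and $K_0=\mathbb M$ gives a stage. The definition is invariant under reversing both time and $P$, so the next lemma has a dual.

**Lemma 4.2.** *Consider a stage and a finite set $S$ of labelled points. Let $w\in(S\cap K)^\perp$ be $p$-pure, and let $[w,y]\subseteq K$ be a future directed null segment. For any $q\geqslant p$ and any neighbourhood $O$ of $y$, there is a stage with the same labels on $S$ whose region $K'_q$ meets $O$.*

*Proof.* Choose $Z\subseteq(S\cap K)^\perp$ witnessing the purity of $w$. Then $K\cap I^+(Z)$ is a neighbourhood of $[w,y]$ contained in $K_p$. By Lemma 3.4, after moving the construction of Section 3 by a similarity, we have
$$Q\subseteq Z,\qquad\overline{C_{\theta'}}\subseteq K\cap I^+(Z),\qquad C\cap O\ne\varnothing.$$
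Set $X':=X\cup Q$. This set is achronal, and $K'=K\cap\Omega$. Define
$$K'_q:=(K_q\cap E)\cup C,\qquad K'_r:=K_r\cap E\quad\text{for }r\neq q.$$
These open sets are disjoint and have dense union in $K'$. Points of $S\cap K$ are causally unrelated to $Z$, so they lie in $E$ and keep their labels. The other points of $S$ keep theirs because $X\subseteq X'$.

Condition (S1) holds because $C$ is upwards closed in $K'$, and its label has been raised from $p$ to $q$.

The new data have three kinds of pure points:

1. Points of $C^\flat$ are $q$-pure, by Lemma 3.3(a).
2. Points of $E^\flat\cap Z$ are $p$-pure, by Lemma 3.3(a) and the choice of $Z$.
3. Old $r$-pure points in the open set $(Q\cup\overline C)^\perp$ remain $r$-pure.

Since $X\subseteq(Q\cup\overline C)^\perp$, condition (S3) follows from 3 at the old points. At the new points it follows from 1 and Lemma 3.3(d).

For (S2), let $F\subseteq K'$ be compact. Then $Z\cap F^\perp$ is a neighbourhood of $Q$, to which we apply Lemma 3.3. For $x\in C$, part (b) of that lemma and 1 give what is required.

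Now let $x\in K_r\cap E$. Apply the old (S2) to $F\cup Q\cup\overline C$. This gives a point $w'\in F^\perp$ of kind 3, and a common future $y'\in K_r$ of $x$ and $w'$. If $y'\notin J^+(Q)$, then $y'\in K'$ and we are done. Otherwise $y'\in J^+(Z)\cap K\subseteq K_p$, so $r=p$. In that case Lemma 3.3(c) supplies a suitable point of kind 2. The argument for common pasts is the same. ∎

**Theorem 4.3.** *For $n\geqslant4$, every countable bounded preorder $P$ has a realisation in $\mathbb M^n$. If $P$ is finite, the domain can be chosen to have null complement.*

*Proof.* We first treat a partial order $P$, with $n=4$.

*Witnesses.* Consider a stage, a finite set $S$ of labelled points, a point $x\in S$ with label $p$, and any $q\geqslant p$. We claim that some stage has the same labels on $S$ and a point with label $q$ in $I^+(x)$. There are three cases.

- If $x\in I^+(X)$, then $q=1$ and any point of $I^+(x)$ will do.
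- If $x\in K_p$, then (S2) gives a $p$-pure point $w\in(S\cap K)^\perp$ and a common future of $x$ and $w$ in $K$. The segment from $x$ to this common future crosses $\partial J^+(w)$ at a point $y\in K\cap I^+(x)$. Apply Lemma 4.2 with $O=I^+(x)$.
- If $x\in I^-(X)$, then $p=0$. By (S3) there is a pure point $w\in I^+(x)\cap(S\cap K)^\perp$. Apply the dual of Lemma 4.2 to a short past directed null segment from $w$. This produces a point $x'\in K'_0\cap I^+(x)$. Add $x'$ to $S$ and apply the previous case to it.

*The limit.* We construct a sequence of stages and an increasing sequence of finite sets of labelled points, whose labels never change. Each step performs one of the following tasks, using the claim or its dual for the second:

- add a labelled point from a given rational ball;
- for a point $x$ already added, and a given $q$ above (below) its label, add a point with label $q$ in $I^+(x)$ (in $I^-(x)$).

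Only countably many tasks arise, so we can arrange to perform them all. Let $S_p$ be the set of all added points with label $p$, and define
$$G_p:=I^+(S_p)\cap I^-(S_p).$$
Then $S_p\subseteq G_p$, so $G:=\bigcup_pG_p$ is dense and open.

If $x\in G_p$, $y\in G_q$ and $x\preccurlyeq y$, then some point of $S_p$ chronologically precedes some point of $S_q$. Both are labelled in a common stage, so $p\leqslant q$. Hence the $G_p$ are disjoint, and setting $\lambda:=p$ on $G_p$ gives (R1). The second kind of task gives (R2) and (R3). Surjectivity follows by going up to the label $1$ and then down.

If $P$ is finite, the boundaries of the sets $I^\pm(S_p)$ have null union. A point outside this union belongs to the same sets $I^\pm(S_p)$ as all nearby points, and hence lies in $G$.

*Preorders.* For a general $P$, first realise its partial order quotient. We subdivide the region $H$ belonging to an equivalence class. Put
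$$\rho(z):=|z|+1/\operatorname{dist}(z,\mathbb M\setminus H).$$
Choose $0=r_0<r_1<\cdots$ tending to infinity such that each level set $\{\rho=r_k\}$ is null. Label the shells $\{r_k<\rho<r_{k+1}\}$ by the elements of the class, using each for infinitely many $k$. Along a vertical ray from a point of $H$, the function $\rho$ tends to infinity within $H$. So every point of $H$ has all labels of the class in both its future and its past. This gives (R1)–(R3), and only a null set has been removed.

*Higher dimensions.* Compose with the projection $\mathbb M^n\to\mathbb M^4$ that forgets $n-4$ spatial coordinates. It is open and monotone, and timelike segments lift through it. ∎

## 5 Representation and completeness

Every abstract system of parallel cones now has a model consisting of actual light cones.

**Theorem 5.1.** *Let $n\geqslant4$. Every countable cone algebra embeds in $\mathcal OD_{\neg\neg}$ for some causally convex open set $D\subseteq\mathbb M^n$.*

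*Proof.* By Lemmas 2.6 and 2.7(a), it suffices to realise any countable preorder $P$ in such a set. Adjoin new least and greatest elements, and realise the result in $\mathbb M^n$ by $\lambda$. Put
$$D:=I^+(\lambda^{-1}P)\cap I^-(\lambda^{-1}P).$$
By (R1)–(R3), the labelled points of $D$ are exactly those with labels in $P$. So $\lambda$ restricts to a realisation of $P$ in $D$. ∎

*Proof of Theorem B.* Soundness is contained in Examples 2.2–2.4. Note that a dense subset of $\mathbb M^n$ is directed both ways under $\preccurlyeq$.

(a) An underivable identity fails in a countable Boolean cone algebra, and hence in some $\mathcal OD_{\neg\neg}$ from Theorem 5.1. This algebra is the product of the algebras of the components of $D$, so the identity fails on one component. That component is causally convex in $\mathbb M^n$, and is therefore a globally hyperbolic spacetime.

(b) By Lemma 2.7(b), an underivable identity fails in $\mathcal P(P)$ for a finite bounded preorder $P$. Take a realisation $\lambda\colon G\to P$ in $\mathbb M^n$ whose domain has null complement. Lemma 2.6 embeds $\mathcal P(P)$ in $\mathcal O\mathbb M^n_{\neg\neg}$. Since $G\cap I^+(\lambda^{-1}A)=\lambda^{-1}({\uparrow}A)$, and dually, $\lambda^{-1}$ also embeds it in the measure algebra.

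If $S$ is countable and dense, almost every translate of $G$ contains $S$, so we may assume $S\subseteq G$. The witnesses in (R2) and (R3) form open sets, and can therefore be chosen in $S$. Thus $A\mapsto S\cap\lambda^{-1}(A)$ embeds $\mathcal P(P)$ in $\mathcal P(S)$, where $S$ is ordered by $\preccurlyeq$.

Decidability follows in both parts from the bound in Lemma 2.7(b). ∎

In logical terms, part (b) gives the following.

**Corollary 5.2.** *For $n\geqslant4$, the tense logic of the frame $(\mathbb Q^n,\preccurlyeq)$ is S4.2.t. The same holds almost surely for the causal order on an infinite independent sample from any distribution with full support on $\mathbb M^n$.*

For identities without negation, completeness extends to the locale of all opens.

**Corollary 5.3.** *Let $n\geqslant4$. An identity in $\wedge,\vee,\bot,\top,\uparrow,\downarrow$ holds in $\mathcal OM$ for every $n$-dimensional globally hyperbolic spacetime $M$ if and only if it follows from the axioms of a cone algebra.*

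*Proof.* An identity of $\mathcal OM$ holds in its quotient $\mathcal OM_{\neg\neg}$. Now apply Theorem 5.1 as in part (a) above. ∎

## 6 An additional law in dimension three

Let $U_1,\dots,U_5$ be elements of a Boolean cone algebra. Put $V_i:=\neg U_i$, and for $r\subseteq\{1,\dots,5\}$ put
$$A_r:=\bigwedge_{i\in r}U_i\wedge\bigwedge_{i\notin r}V_i.$$
We abbreviate $A_{\{1,2\}}$ to $A_{12}$, and so on.

**Definition 6.1.** The family $U_1,\dots,U_5$ is *free* if for every $r$
$${\uparrow}A_r=\bigwedge_{i\in r}U_i\qquad\text{and}\qquad{\downarrow}A_r=\bigwedge_{i\notin r}V_i.$$

Let $P$ be the lattice of subsets of $\{1,\dots,5\}$. The sets $U_i=\{r:i\in r\}$ form a free family in $\mathcal P(P)$. By Theorem 4.3, free families therefore exist in $\mathcal O\mathbb M^n_{\neg\neg}$ for $n\geqslant4$.

We show that none exists for $n=3$. The idea is that the light rays separating two regions must be focused at both ends, which is impossible for a one-parameter family of straight lines.

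### 6.1 Generators

Suppose that $U_1,\dots,U_5$ is a free family in $\mathcal O\mathbb M^3_{\neg\neg}$. The future set $U_i$ and the past set $V_i$ have a common boundary $N_i$, which is the graph of a $1$-Lipschitz function on the spatial plane.

A *past (future) generator* of such an achronal boundary at $z$ is a null segment in it that ends (starts) at $z$. We identify collinear generators. We use two standard facts and their duals [Pen72, §§2–3].

- (G1) At a point of $\partial I^-(A)\setminus\overline A$ there is a future generator that is infinite or ends in $\overline A$.
- (G2) Let $V$ be an open past set such that $\partial V$ has a past generator at $z$. Then every $z'\in\overline V$ with $z\preccurlyeq z'$ lies on the line of that generator. In particular, a point with two past generators is maximal in $\overline V$.

We have $U_i=I^+(A_i)$, and $\overline{A_i}$ misses $U_j$ for $j\ne i$. So $N_i$ has a past generator at each point of $N_i\cap U_j$, and any such generator continues in $N_i$ for as long as it stays in $U_j$. Dually, future generators of $N_i$ exist and continue within $V_j$.

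Consider
$$W:=U_1\cap U_2\cap N_3\cap V_4\cap V_5.$$
This is an open subset of $N_3$. It is non-empty, since a timelike segment from $A_{12}$ to $A_{123}$ must cross it. Each point of $W$ is interior to a generator of $N_3$, which is unique by (G2). Limits of generators are generators, so its direction varies continuously.

Choose a short spatial segment transverse to the projected generators, and lift it to an arc $\gamma\colon[0,1]\to W$. The generators through the points $\gamma(s)$ extend to a continuous family of distinct null lines $\ell_s$.

**Lemma 6.2.** *Either the future half of $\ell_s$ lies in $W$, or it lies in $W$ up to a point $b(s)\in N_3\cap N_4\cap N_5$ and in $U_4\cap U_5$ beyond it. The second case holds for an open set of $s$, on which $b$ is continuous.*

*Proof.* The ray stays in $U_1\cap U_2$, and it stays in $N_3$ while in $V_4\cup V_5$. If it meets $N_4$, the past generator of $N_4$ at the first such point differs from $\ell_s$. By (G2) the ray then enters $U_4$ immediately. The same holds for $N_5$.

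Apply (G1) at $\gamma(s)$ to $I^-(A_{124})=V_3\cap V_5$. By (G2) the resulting generator runs along $\ell_s$. So the ray cannot leave $\overline{V_5}$ before reaching $\overline{A_{124}}\subseteq\overline{U_4}$. By symmetry it meets $N_4$ and $N_5$ simultaneously, if at all. The last assertion follows because $V_4$ and $U_4$ are open. ∎

Dually, the past half of $\ell_s$ lies in $W$, or leaves it at a point $a(s)$. After shortening $\gamma$, we may assume that each of $a$ and $b$ is defined everywhere or nowhere.

**Lemma 6.3.** *If $b$ is defined, it is constant. The same holds for $a$.*

*Proof.* Suppose that $b$ is not constant. It then takes uncountably many values.

*A point with two generators.* Put $V:=V_3\cap V_4\cap V_5$. Past generators of $N_3$, $N_4$ and $N_5$ at $b(s)$ are generators of $\partial V$. There are at least two of them, so $b(s)$ is maximal in $\overline V$.

At each value of $b$ with three or more past generators, take proper final subsegments of three of them. By (G2) and maximality, the tripods so obtained are disjoint, and hence so are their spatial projections. A disjoint family of triods in the plane is countable [Moo28].

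We can therefore fix $s_0\in(0,1)$ such that $\partial V$ has exactly two past generators at $b_0:=b(s_0)$. One is $\ell_{s_0}$. The other, which we call $m$, is the only past generator of $N_4$ and of $N_5$ at $b_0$.

*The future of the arc.* Put $F:=I^+(\gamma)\subseteq U_3$, so that $\overline F=J^+(\gamma)$. If $\gamma(s)\preccurlyeq b_0$, the segment joining these points is a generator of $N_3$. It is not $m$, because $m$ stays in $N_4$ while in $U_1$, whereas $\gamma(s)\in U_1\cap V_4$. Hence $s=s_0$. It follows that $b(s)\neq b_0$ for $s\ne s_0$, and that $m$ meets $\overline F$ only at $b_0$.

We also claim that every point of $\partial F$ near $b_0$ lies on some $\ell_s$. Pick $z$ strictly between $\gamma(s_0)$ and $b_0$. The generators through the points of $W$ near $z$ cross $\gamma$, so the graphs $\partial F$ and $N_3$ agree near $z$. A point of $\partial F$ near $b_0$ is joined to $\gamma$ by a null segment in $\partial F$, which must be close to $[\gamma(s_0),b_0]$. Near $z$ this segment is a generator of $N_3$, and so it is part of some $\ell_s$.

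*A ball without witnesses.* We claim that $F\cap A_{1234}$ misses some open ball $B\subseteq U_1$ centred at $b_0$. Otherwise take $z_k\to b_0$ in $F\cap A_{1234}$. Join each $z_k$ to $A_4$ by a past directed timelike segment. These segments lie in $U_4\cap V_5$, and their lengths are bounded below because they leave $U_1$.

Any limit of them is a past generator of $N_4$ at $b_0$, and hence runs along $m$. They therefore cross $\partial F$ at points tending to $b_0$. This gives a point of some $\ell_s$ in $U_4\cap V_5$, contrary to Lemma 6.2.

*A second family of generators.* Let $s$ be near $s_0$. Just above $\ell_s$ choose points $x_k\to b(s)$ in $F\cap A_{123}$. By freeness there is a future directed timelike segment from $x_k$ to $A_{1234}$. It lies in $F\cap U_1\cap U_2\cap V_5$, so it must leave $B$, and it avoids $U_4$ inside $B$.

In the limit we obtain a future directed causal segment in $\overline{V_4}\cap\overline{V_5}$ from $b(s)$ to $\partial B$. By (G2), it prolongs every past generator of $N_4$ and of $N_5$ at $b(s)$. So there is a unique null chord $m_s\subseteq N_4\cap N_5$ of $B$ through $b(s)$. By uniqueness, it varies continuously with $s$.

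*Conclusion.* By (G2), any two of these chords are equal or disjoint. They differ when the maximal points $b(s)$ differ. Fix $s_1\ne s_0$ close to $s_0$. Near $b_0$, the projections of the chords $m_s$ fill the strip between those of $m_{s_0}$ and $m_{s_1}$, by the intermediate value theorem. Some $b(s)$ projects to the interior of this strip. Hence $N_4=N_5$ near $b(s)$, and so $b(s)\notin\overline{A_{124}}$.

However, $\ell_s$ and $m_s$ are two past generators of $\partial I^-(A_{124})$ at $b(s)$. By (G2) there is no future generator at $b(s)$, which contradicts (G1). ∎

### 6.2 The identity

**Theorem 6.4.** *For $n\leqslant3$ there is no free family in $\mathcal O\mathbb M^n_{\neg\neg}$.*

*Proof.* A free family in dimension two would pull back along the projection $\mathbb M^3\to\mathbb M^2$. So let $n=3$, and keep the notation above.

If $a$ and $b$ are both defined, then by Lemma 6.3 the distinct lines $\ell_s$ have two points in common. This is impossible.

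If neither is defined, the whole line $\ell_s$ lies in $N_3\cap V_4$. The sets $I^\pm(\ell_s)$ are the two sides of a null hyperplane, so $V_3=I^-(\ell_s)\subseteq V_4$. Then $A_4=\varnothing$, and hence $U_4=\varnothing$. This contradicts $I^-(A_{12345})=\mathbb M^3$.

By duality, it remains to treat the case where $a$ is defined and $b$ is not. Put the origin at $a$. Then $\ell_s=\mathbb R(1,\mathbf e_s)$, where the $\mathbf e_s$ fill an arc of the unit circle.

Let $(t,\mathbf x)\in A_{124}$. Since $I^+(0)\subseteq U_3$, we have $t<|\mathbf x|$. Since $V_4$ contains the past of each $\ell_s$, we have $t\geqslant\mathbf e_s\cdot\mathbf x$ for all $s$. Therefore $\mathbf x\ne0$, and $\mathbf x/|\mathbf x|$ lies outside the arc.

On the other hand, write $\gamma(\frac12)=(c,c\mathbf e)$. Here $c>0$, and $\mathbf e$ is interior to the arc. For small $\varepsilon>0$ the point $(c-\varepsilon,c\mathbf e)$ lies in $A_{12}$, so it precedes some $(t,\mathbf x)\in A_{124}$. Thus
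$$|\mathbf x|>t>c-\varepsilon+|\mathbf x-c\mathbf e|\geqslant c-\varepsilon+|\mathbf x|-c\,\mathbf e\cdot\mathbf x/|\mathbf x|.$$
So $\mathbf x/|\mathbf x|\to\mathbf e$ as $\varepsilon\to0$, a contradiction. ∎

*Proof of Theorem C.* Let $\Delta(U_1,\dots,U_5)$ be the join, over all equations in Definition 6.1, of the symmetric differences of their two sides. In Minkowski space, ${\uparrow}{\downarrow}\Delta=\top$ holds exactly when $\Delta\ne\bot$. So the identity
$${\uparrow}{\downarrow}\Delta(U_1,\dots,U_5)=\top$$
says that there is no free family. It holds for $n\leqslant3$ by Theorem 6.4, and fails for $n\geqslant4$ by Theorem 4.3. ∎

## 7 Future work

We close with some questions.

- What are the identities of $\mathbb M^3_{\neg\neg}$? Are they finitely axiomatisable, or decidable?
- Section 3 uses the exact focusing of light in flat spacetime. Does a generic curved spacetime satisfy further identities? If so, the algebra of cones would detect conformal curvature.
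- Corollary 5.3 leaves out the Heyting implication of $\mathcal OM$. Which axioms are needed to include it, or the causal implications of [Sch24, §9.5]?
- Which complete parallel ordered locales admit a representation as in Theorem 5.1 that preserves all joins?
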